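\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\bt}{\tilde{\beta}}
\newcommand{\nt}{\tilde{n}}
\newcommand{\Nt}{\tilde{N}}
\newcommand{\Rh}{\hat{R}}
\newcommand{\Lx}{\mathfrak{L}^{x}}
\newcommand{\Ln}{\mathfrak{L}^{n}}
\newcommand{\bi}{\mathfrak{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hyp}[2]{{}_4F_3\left[\begin{matrix}#1\\#2\end{matrix}\,;1\right]}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

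\title[A short proof of Racah-Wilson bispectrality]
{A short proof of the bispectrality of multivariable Racah-Wilson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geronimo and Iliev proved that Tratnik's Racah polynomials $R_p(n;x)$ are
common eigenfunctions of $p$ commuting difference operators in $x$ and of $p$
commuting difference operators in $n$. We give a self-contained proof, for
every $p$ and for the same operators. The operators in $x$ arise by repeatedly
expanding a quadratic polynomial in a basis of three quadratics, and this
reduces their spectral equations to two identities in one variable. The
duality between $n$ and $x$ is read off from a symmetric product formula.
The proof uses no orthogonality relation and no representation theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

The Racah and Wilson polynomials \cite{Wi} satisfy a three-term recurrence in
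their degree $n$ and a second-order difference equation in their argument $x$.
In the language of Duistermaat and Gr\"unbaum \cite{DG}, they are bispectral.
Tratnik \cite{Tr} extended them to $p$ variables by taking nested products.
Geronimo and Iliev \cite[Theorem 4.6]{GI} then found two explicit commuting
families of difference operators such that the normalized products $\Rh_p$
satisfy
\begin{equation}\label{1.1}
\Lx_j\Rh_p=\mu_j(n)\Rh_p,\qquad \Ln_j\Rh_p=\kappa_j(x)\Rh_p,
\qquad j=1,\dots,p.
\end{equation}

The operator $\Lx_p$ has $3^p$ terms, and the argument in \cite{GI} is
indirect. The operator is shown to be triangular, is rewritten in terms of
shifts, and is checked to be self-adjoint for the Racah weight. Tratnik's
orthogonality theorem and a continuation in the parameter $N$ then give the
first set of equations in \eqref{1.1}. Commutativity is obtained from the
evaluation of a binomial determinant. The second set of equations comes from a
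duality, proved by iterating Whipple's transformation.

Iliev \cite{Il} carried out the same plan for multivariable Askey-Wilson
polynomials, and Groenevelt \cite{Gr1} derived their bispectrality from tensor
products of representations of $\mathcal U_q(\mathfrak{su}(1,1))$.
Interpretations through coupling coefficients and the higher rank Racah algebra
can be found in \cite{GIV,DV}. There are also nonpolynomial analogues
\cite{GI2,Gr2,GL}, whose proofs we do not compare with ours. The work closest
to this note is that of Cramp\'e, Frappat, Gaboriaud, Ragoucy, Vinet and Zaimi
\cite[Section 3]{CFGRVZ}. For $p=2$, on the finite grid of orthogonality, they
deduce the spectral equations from the one-variable equations and the
contiguity relations of \cite{CFR}, by matching the nine coefficients of each
of the two larger operators. The idea of passing through a nested product by
means of contiguity relations is found there.

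In this note we prove the whole theorem, for all $p$, without matching
coefficients. We attach to each variable $x_k$ a basis $q_k^-,q_k^0,q_k^+$ of
the polynomials of degree at most two in an auxiliary variable. The new
observation is that the coefficients of $\Lx_j$ are products of entries of the
transition matrices between consecutive bases. Because of this, $\Lx_j$ can be
moved through Tratnik's product one factor at a time, using only linearity and
a lemma in one variable. The triangularity and self-adjointness of $\Lx_p$,
the weight, the orthogonality theorem and the continuation in $N$ all drop
out. Interpolation at finitely many points replaces the determinant, and the
same one-variable lemma gives the duality. That lemma is proved too, so no step
rests on a cited result.

Section \ref{se2} defines the operators and gives a recursion for them.
In Section \ref{se3} we prove the equations in $x$ and the commutativity.
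Section \ref{se4} contains the duality and the main result,
Theorem \ref{main}; the passage from the duality to the equations in $n$
follows \cite{GI}. The Appendix, which is not needed for the proof, recovers
the closed form in which the operators are usually quoted.

\section{Difference operators and quadratic polynomials}\label{se2}

\subsection{Notation and the operators $\Lx_j$}

Until the end of Section \ref{se4} the parameters $\be_0,\dots,\be_{p+1},N$
are indeterminates, and $K=\R(\be,N)$. Let $x=(x_1,\dots,x_p)$ and put
$x_{p+1}=N$. For $1\le k\le p+1$ we write $E_k$ for the shift
$x_k\mapsto x_k+1$ and $I_k$ for the involution $x_k\mapsto-x_k-\be_k$. The
polynomials in $x_k$ fixed by $I_k$ are the polynomials in
$\la_k=x_k(x_k+\be_k)$. The algebra of finite sums $\sum_\nu l_\nu E_x^\nu$,
where $l_\nu\in K(x)$ and $E_x^\nu=E_1^{\nu_1}\cdots E_p^{\nu_p}$, is denoted
by $\cD_x$. As usual, $(a)_m=a(a+1)\cdots(a+m-1)$. We put $\Sigma=\{-1,0,1\}$
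and abbreviate the labels $\pm1$ to $\pm$.

Fix $1\le j\le p$. If $0\ne\nu\in\{0,1\}^j$ has its nonzero entries in the
positions $i_1<\dots<i_\ell$, set
\begin{equation}\label{A}
\begin{split}
A_\nu={}&(x_{i_1}+\be_{i_1})(x_{i_1}+\be_{i_1}-\be_0)\,
\frac{\prod_{k=2}^{\ell}(x_{i_{k-1}}+x_{i_k}+\be_{i_k})_2}
{\prod_{k=1}^{\ell}(2x_{i_k}+\be_{i_k})_2}\\
&\times(x_{j+1}-x_{i_\ell})(x_{i_\ell}+x_{j+1}+\be_{j+1}).
\end{split}
\end{equation}
Extend this to $0\neq\nu\in\Sigma^j$ by applying $I_i$ whenever an entry
$\nu_i=1$ is changed to $-1$. The operators of
\cite[(2.5), (2.6), (3.24)]{GI} are
\begin{equation}\label{Lx}
\Lx_j=\sum_{0\ne\nu\in\Sigma^j}A_\nu\prod_{i:\,\nu_i\ne0}(E_i^{\nu_i}-1).
\end{equation}

\subsection{A recursion for $\Lx_j$}

Let $\cQ$ be the space of polynomials in $t$ of degree at most two over $K(x)$.
For $1\le k\le p+1$ put $\xi_k^+=x_k$, $\xi_k^-=-x_k-\be_k$ and
\begin{equation*}
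q_k^{+}(t)=(t-\xi_k^{-})_2,\qquad q_k^{-}(t)=(t-\xi_k^{+})_2,\qquad
q_k^0(t)=(t-\xi_k^+)(t-\xi_k^-).
\end{equation*}
For $\si=\pm$, the only one of these that does not vanish at $\xi_k^\si$ is
$q_k^\si$. Hence they form a basis of $\cQ$, and every $q\in\cQ$ has an
expansion
\begin{equation}\label{expand}
q=\sum_{\si\in\Sigma}\ga_k^\si(q)\,q_k^\si,\qquad\text{in which}\qquad
\ga_k^\pm(q)=\frac{q(\xi_k^\pm)}{q_k^\pm(\xi_k^\pm)}.
\end{equation}
Let $T:\cQ\to\cD_x$ be linear, where $K(x)$ acts on $\cD_x$ by multiplication
on the left. Applying $T$ to \eqref{expand} gives
\begin{equation}\label{T}
\sum_{\si\in\Sigma}\ga_k^\si(q)\,T(q_k^\si)\,E_k^\si
=T(q)+\sum_{\si=\pm}\ga_k^\si(q)\,T(q_k^\si)\,(E_k^\si-1).
\end{equation}

For $m\in\N_0$ define a linear functional on $\cQ$ by
\begin{equation*}
\om_m(q)=q(m)-\frac{\be_0+1}{2}\bigl(q(m)-q(m-1)\bigr).
\end{equation*}
Since $(u)_2-(u-1)_2=2u$ and $q_k^0=t^2+\be_kt-\la_k$, we have
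\begin{subequations}
\begin{align}
\om_m(q_k^\pm)&=(m-\xi_k^\mp)(m-\xi_k^\mp-\be_0),\label{om1}\\
\om_m(q_k^0)&=\om_0(q_k^0)+m(m-1+\be_k-\be_0).\label{om0}
\end{align}
\end{subequations}
Finally, define linear maps $M_0,\dots,M_p:\cQ\to\cD_x$ by
\begin{equation}\label{M}
M_0(q)=\om_0(q),\qquad
M_k(q)=\sum_{\si\in\Sigma}\ga_k^\si(q)\,M_{k-1}(q_k^\si)\,E_k^\si.
\end{equation}
The operator $M_k(q)$ shifts only the variables $x_1,\dots,x_k$.

\begin{Lemma}\label{rec}
For $1\le j\le p$ we have $\Lx_j=\om_0(q_{j+1}^0)-M_j(q_{j+1}^0)$. That is,
\begin{equation}\label{C}
\Lx_j=\om_0(q_{j+1}^0)+\sum_{\nu\in\Sigma^j}C_\nu E_x^\nu,\qquad
C_\nu=-\om_0(q_1^{\nu_1})\prod_{k=1}^j\ga_k^{\nu_k}(q_{k+1}^{\nu_{k+1}}),
\end{equation}
where $\nu_k=0$ for $k>j$.
\end{Lemma}

\begin{proof}
By \eqref{T} with $T=M_{k-1}$,
\begin{equation}\label{M2}
M_k(q)=M_{k-1}(q)+\sum_{\si=\pm}\ga_k^\si(q)\,M_{k-1}(q_k^\si)\,(E_k^\si-1).
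\end{equation}
Expand $M_j(q_{j+1}^0)$ by using \eqref{M2} for $k=j,j-1,\dots,1$. We get
$\om_0(q_{j+1}^0)$, together with one term
\begin{equation*}
\om_0(q_{i_1}^{\si_1})\,\ga_{i_1}^{\si_1}(q_{i_2}^{\si_2})\cdots
\ga_{i_{\ell-1}}^{\si_{\ell-1}}(q_{i_\ell}^{\si_\ell})\,
\ga_{i_\ell}^{\si_\ell}(q_{j+1}^0)\;\prod_{k=1}^{\ell}(E_{i_k}^{\si_k}-1)
\end{equation*}
for each nonempty set of indices $i_1<\dots<i_\ell\le j$ and each choice of
signs $\si_1,\dots,\si_\ell$. When all signs are $+$, formulas \eqref{expand}
and \eqref{om1} show that the coefficient is $-A_\nu$, factor by factor. The
other signs follow, since $I_i$ interchanges $\xi_i^+$ with $\xi_i^-$ and
$q_i^+$ with $q_i^-$. Expanding by \eqref{M} instead gives \eqref{C}.
\end{proof}

\begin{Remark}
A splitting of the form \eqref{M2} occurs in the proof of
\cite[Proposition 3.1]{GI}, where it serves to compute coefficients. What we
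add is the linear dependence on $q$, which turns \eqref{M2} into \eqref{M}.
\end{Remark}

\section{The Racah polynomials as eigenfunctions}\label{se3}

\subsection{One variable}

Let $s=a+b+c+d$ and $\phi_i^a(z)=(a+z)_i(a-z)_i$. The Wilson polynomials are
\begin{equation}\label{W}
\begin{split}
W_n(z;a,b,c,d)={}&(a+b)_n(a+c)_n(a+d)_n\\
&\times\hyp{-n,\ n+s-1,\ a-z,\ a+z}{a+b,\ a+c,\ a+d}.
\end{split}
\end{equation}
Thus $W_n=\sum_{i=0}^ng_i\phi_i^a$, where
\begin{equation*}
g_i=\frac{(-n)_i(n+s-1)_i}{i!}\,(a+b+i)_{n-i}(a+c+i)_{n-i}(a+d+i)_{n-i}.
\end{equation*}
This is a polynomial in $z^2,a,b,c,d$ whose leading term in $z$ is
$(n+s-1)_nz^{2n}$. With $E_z$ the shift $z\mapsto z+1$, put
\begin{equation*}
L_{a,b,c,d}=\sum_{\si=\pm}
\frac{(a+\si z)(b+\si z)(c+\si z)(d+\si z)}{(2\si z)_2}\,(E_z^\si-1).
\end{equation*}
The next lemma is known. The symmetry and the difference equation \eqref{eig}
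are classical, as is the use of the basis $\phi_i^a$; see \cite{Wi,AW}.
Equation \eqref{cont} is a contiguity relation of the kind found in
\cite{KM,CFR}.

\begin{Lemma}\label{one}
The polynomial $W_n=W_n(z;a,b,c,d)$ is symmetric in $a,b,c,d$, and
\begin{subequations}
\begin{gather}
L_{a,b,c,d}\,W_n=n(n+s-1)W_n,\label{eig}\\
\begin{aligned}
&\bigl(L_{a+1,a,c,d}+(a+c)(a+d)\bigr)W_n(z;a+1,b-1,c,d)\\
&\qquad=(n+a+c)(n+a+d)W_n.
\end{aligned}\label{cont}
\end{gather}
\end{subequations}
\end{Lemma}

\begin{proof}
Let $i\ge1$ and $e=a+i-1$. Taking out common factors gives
\begin{equation*}
(a+z)\bigl(\phi_i^a(z+1)-\phi_i^a(z)\bigr)=-i(2z+1)(e+z)\phi_{i-1}^a(z).
\end{equation*}
Using this at $z$ and at $-z$, we obtain
\begin{equation*}
L_{a,b,c,d}\,\phi_i^a=-i\,\frac{h(z)-h(-z)}{2z}\,\phi_{i-1}^a,\qquad
h(z)=(b+z)(c+z)(d+z)(e+z).
\end{equation*}
The quotient is $(i+s-1)z^2$ plus a constant, and its value at $z=e$ is
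$(b+e)(c+e)(d+e)$. Since $\phi_i^a=(e^2-z^2)\phi_{i-1}^a$, it follows that
\begin{equation}\label{bi}
L_{a,b,c,d}\,\phi_i^a=i(i+s-1)\phi_i^a-i(b+e)(c+e)(d+e)\phi_{i-1}^a.
\end{equation}
Also $L_{a,b,c,d}\,\phi_0^a=0$. This proves \eqref{eig}, because, with
$g_{n+1}=0$,
\begin{align*}
(i+1)(a+b+i)(a+c+i)(a+d+i)g_{i+1}&=(i-n)(i+n+s-1)g_i\\
&=\bigl(i(i+s-1)-n(n+s-1)\bigr)g_i.
\end{align*}
For generic $s$ the diagonal entries $i(i+s-1)$ in \eqref{bi} are distinct.
Then $W_n$ is the only polynomial in $z^2$ that satisfies \eqref{eig} and has
leading term $(n+s-1)_nz^{2n}$. Both conditions are symmetric in $a,b,c,d$,
hence so is $W_n$.

Finally, $\phi_i^{a+1}-i(2a+i)\phi_{i-1}^{a+1}=(a^2-z^2)\phi_{i-1}^{a+1}
=\phi_i^a$. So \eqref{bi} for the parameters $a+1,a,c,d$ reads
\begin{equation*}
\bigl(L_{a+1,a,c,d}+(a+c)(a+d)\bigr)\phi_i^{a+1}=(a+c+i)(a+d+i)\phi_i^a,
\end{equation*}
which also holds for $i=0$. Now \eqref{cont} follows term by term from
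$(u+i)(u+i+1)_{n-i}=(u+n)(u+i)_{n-i}$, with $u=a+c$ and $u=a+d$.
\end{proof}

\subsection{Several variables and the commutative algebra $\cA_x$}

For $n\in\N_0^p$ put $N_k=n_1+\dots+n_k$, $N_0=0$ and $|n|=N_p$. To each
$k\in\{1,\dots,p\}$ we attach the quantities
\begin{equation}\label{par}
\begin{gathered}
z=x_k+\frac{\be_k}{2},\qquad a=x_{k+1}+\be_{k+1}-\frac{\be_k}{2},\qquad
b=-x_{k+1}-\frac{\be_k}{2},\\
c=N_{k-1}+\frac{\be_k}{2},\qquad d=c-\be_0,
\end{gathered}
\end{equation}
for which $s=2N_{k-1}+\be_{k+1}-\be_0$. Tratnik's polynomials are
\begin{equation*}
R_p(n;x;\be;N)=r_1r_2\cdots r_p,\qquad r_k=W_{n_k}(z;c,d,a,b).
\end{equation*}
Written out by \eqref{W}, this is the definition in
\cite[(3.10), (3.11)]{GI}. By Lemma \ref{one} we also have
$r_k=W_{n_k}(z;a,b,c,d)$. The involution $I_k$ changes the sign of $z$, and
$I_{k+1}$ interchanges $a$ and $b$. Hence $r_k$ is a polynomial in $\la_k$ and
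$\la_{k+1}$.

The following proposition is the main step. We need only the case $\tau=0$;
the cases $\tau=\pm$ carry the induction.

\begin{Proposition}\label{key}
Let $F_k=r_1\cdots r_k$ and $F_0=1$. For $0\le k\le p$ and $\tau\in\Sigma$,
\begin{equation*}
M_k(q_{k+1}^\tau)\,E_{k+1}^\tau F_k=\om_{N_k}(q_{k+1}^\tau)\,F_k.
\end{equation*}
\end{Proposition}

\begin{proof}
For $k=0$ this is the definition of $M_0$. Let $k\ge1$, and write
$q=q_{k+1}^\tau$, $m=N_{k-1}$ and $f=E_{k+1}^\tau r_k$. The product $F_{k-1}$
does not involve $x_{k+1}$, and $f$ does not involve $x_1,\dots,x_{k-1}$.
Using \eqref{M}, then the induction hypothesis, and then \eqref{T} with
$T=\om_m$, we find
\begin{align*}
M_k(q)E_{k+1}^\tau F_k
&=\sum_{\si\in\Sigma}\ga_k^\si(q)
\bigl(M_{k-1}(q_k^\si)E_k^\si F_{k-1}\bigr)\bigl(E_k^\si f\bigr)\\
&=F_{k-1}\sum_{\si\in\Sigma}\ga_k^\si(q)\,\om_m(q_k^\si)\,E_k^\si f
=F_{k-1}\bigl(\om_m(q)+L\bigr)f,
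\end{align*}
where $L=\sum_{\si=\pm}\ga_k^\si(q)\om_m(q_k^\si)(E_k^\si-1)$. It remains to
show that
\begin{equation}\label{local}
\bigl(\om_m(q)+L\bigr)f=\om_{m+n_k}(q)\,r_k.
\end{equation}
In the notation \eqref{par} we have $\xi_k^\si=\si z-\be_k/2$. Therefore, by
\eqref{expand} and \eqref{om1},
\begin{equation*}
L=\sum_{\si=\pm}
\frac{q(\si z-\be_k/2)\,(c+\si z)(d+\si z)}{(2\si z)_2}\,(E_z^\si-1).
\end{equation*}

If $\tau=0$, then $q(w-\be_k/2)=(w+a)(w+b)$. So $L=L_{a,b,c,d}$ and $f=r_k$.
By \eqref{om0} we have $\om_{m+n_k}(q)-\om_m(q)=n_k(n_k+s-1)$, and
\eqref{local} is \eqref{eig}.

If $\tau=+$, then $q(w-\be_k/2)=(w+a+1)(w+a)$. So $L=L_{a+1,a,c,d}$ and
$f=W_{n_k}(z;a+1,b-1,c,d)$. By \eqref{om1} we have
$\om_{m+i}(q)=(i+a+c)(i+a+d)$ for all $i$, and \eqref{local} is \eqref{cont}.
The case $\tau=-$ is the same with $a$ and $b$ interchanged.
\end{proof}

\begin{Theorem}\label{xside}
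Let $\mu_j(n)=-N_j(N_j-1+\be_{j+1}-\be_0)$. Then
\begin{equation}\label{xeq}
\Lx_jR_p(n;x;\be;N)=\mu_j(n)R_p(n;x;\be;N),\qquad j=1,\dots,p,
\end{equation}
and the algebra $\cA_x=\R[\Lx_1,\dots,\Lx_p]$ is commutative.
\end{Theorem}

\begin{proof}
Lemma \ref{rec}, Proposition \ref{key} and \eqref{om0} give
$\Lx_jF_j=\mu_j(n)F_j$. The factors $r_{j+1},\dots,r_p$ do not involve
$x_1,\dots,x_j$, so \eqref{xeq} follows.

The leading term of $r_k$ in $\la_k$ is $(n_k+s-1)_{n_k}\la_k^{n_k}$, and its
coefficient is a nonzero element of $K$. Thus $R_p(n;x;\be;N)$ has leading
monomial $\la_1^{n_1}\cdots\la_p^{n_p}$ in the lexicographic order with
$\la_1>\dots>\la_p$. This is a well-ordering, so the $R_p$ span
$K[\la_1,\dots,\la_p]$. Write $[\Lx_i,\Lx_j]=\sum_\nu l_\nu E_x^\nu$. By
\eqref{xeq} this operator annihilates every $R_p$. Hence
\begin{equation*}
\sum_\nu l_\nu\,f(\la(x+\nu))=0
\end{equation*}
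for every monomial $f$ in $p$ variables, and so for every polynomial $f$ with
coefficients in $K(x)$. The finitely many points $\la(x+\nu)\in K(x)^p$ are
distinct. Choosing $f$ to vanish at all of them but one, we get $l_\nu=0$ for
each $\nu$.
\end{proof}

\section{Bispectrality}\label{se4}

\subsection{Duality}

Put $G(m)=(-N)_m(-N-\be_0)_m$. As in \cite[(4.7)]{GI}, normalize the
polynomials by
\begin{equation}\label{Rh}
\Rh_p(n;x;\be;N)=
\frac{R_p(n;x;\be;N)}{G(|n|)\prod_{k=1}^p(\be_{k+1}-\be_k)_{n_k}}.
\end{equation}
Define an involution $\be\mapsto\bt$ and points $X(n;\be)\in K^p$ by
\begin{subequations}
\begin{gather}
\bt_0=\be_0,\qquad \bt_k=\be_0-\be_{p+2-k}-2N+1\quad(1\le k\le p+1),\\
X_k(n;\be)=N_{p+1-k}-\be_k-N\quad(1\le k\le p).\label{X}
\end{gather}
\end{subequations}
The partial sums of a second multi-index $\nt$ are denoted by $\Nt_k$.

\begin{Proposition}\label{dual}
For all $n,\nt\in\N_0^p$,
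\begin{equation*}
\Rh_p(n;X(\nt;\be);\be;N)=\Rh_p(\nt;X(n;\bt);\bt;N).
\end{equation*}
\end{Proposition}

\begin{proof}
Let $x=X(\nt;\be)$. Since $I_{p+1}$ fixes $r_p$, we may compute $r_p$ with
$-\be_{p+1}-N$ in place of $x_{p+1}$. Then $x_k=\Nt_{p+1-k}-\be_k-N$ holds
for $k=p+1$ as well. For $1\le k\le p$ and $l=p+1-k$, the quantities
\eqref{par} satisfy
\begin{align*}
n_k+s-1&=N_{k-1}+N_k+\be_{k+1}-\be_0-1=:u_k,\\
a+z&=\Nt_{l-1}+\Nt_l+\bt_{l+1}-\bt_0-1=:\tilde u_l,\\
a+c&=N_{k-1}+\Nt_{l-1}-N=:v_k,
\end{align*}
as well as $a-z=-\nt_l$ and $a+b=\be_{k+1}-\be_k=\bt_{l+1}-\bt_l$. So
\eqref{W} gives
\begin{gather*}
r_k=(\be_{k+1}-\be_k)_{n_k}\,
\frac{G(N_k+\Nt_{l-1})}{G(N_{k-1}+\Nt_{l-1})}\,\Phi_k,\\
\Phi_k=\hyp{-n_k,\ u_k,\ -\nt_l,\ \tilde u_l}
{\be_{k+1}-\be_k,\ v_k,\ v_k-\be_0}.
\end{gather*}
For $k=p$ the numerator $G(N_k+\Nt_{l-1})$ is $G(|n|)$. Hence
\begin{equation*}
\Rh_p(n;X(\nt;\be);\be;N)=
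\frac{\prod_{i=1}^{p-1}G(N_i+\Nt_{p-i})}
{\prod_{i=0}^{p-1}G(N_i+\Nt_{p-1-i})}\,\prod_{k=1}^p\Phi_k.
\end{equation*}
Interchanging $(n,\be)$ and $(\nt,\bt)$ only reverses the order of the factors
in each of the three products.
\end{proof}

\subsection{The algebra $\cA_n$ and the main theorem}

For $\nu\in\Z^p$ define $\nu'\in\Z^p$ by $\nu'_{p+1-k}=\nu_k-\nu_{k+1}$, where
$\nu_{p+1}=0$. Then
\begin{equation}\label{shift}
X(n+\nu';\bt)=X(n;\bt)+\nu,\qquad |n+\nu'|=|n|+\nu_1.
\end{equation}
Regard $n$ as a variable. The invertible affine substitution $\be\mapsto\bt$,
$x\mapsto X(n;\bt)$ induces an isomorphism $\bi$ from $\cD_x$ onto the algebra
of difference operators in $n$ with coefficients in $K(n)$, and
$\bi(E_x^\nu)=E_n^{\nu'}$ by \eqref{shift}. This is the map of
\cite[(4.10)]{GI}. The dual operators and their eigenvalues are
\begin{equation*}
\Ln_j=\bi(\Lx_j),\qquad
\kappa_j(x)=-(x_{p+1-j}-N)(x_{p+1-j}+\be_{p+1-j}+N).
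\end{equation*}

The next lemma shows that $\Ln_j$ acts on functions defined only on $\N_0^p$
(compare \cite[Remark 4.7]{GI}).

\begin{Lemma}\label{bdry}
Let $n\in\N_0^p$ and $\nu\in\Sigma^j$. The coefficient $\bi(C_\nu)$ is defined
at $n$, and it vanishes there if $n+\nu'\notin\N_0^p$.
\end{Lemma}

\begin{proof}
For monic quadratics $q$ we have $\ga_k^0(q)=1-\ga_k^+(q)-\ga_k^-(q)$. So the
denominator of $\ga_k^\si(q_{k+1}^\tau)$ divides $(2x_k+\be_k-1)_3$. Its image
$(2N_{p+1-k}+\be_{p+2-k}-\be_0-2)_3$ under $\bi$ is a nonzero element of $K$.
Thus every factor of $\bi(C_\nu)$ in \eqref{C} is defined at $n$.

If $n+\nu'\notin\N_0^p$, then $0\le n_l<\nu_{k+1}-\nu_k$ for some $k\le j$,
where $l=p+1-k$. After the substitution $\bi$ we have $\xi_k^-=N-N_l$, and
$N-N_{l-1}$ is a root of $q_{k+1}^0$ (also when $k=p$). If $\nu_{k+1}=1$, then
$k<p$ and $q_{k+1}^+=(t-N+N_{l-1})_2$. There are three possibilities:
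\begin{itemize}
\item $(\nu_k,\nu_{k+1})=(-1,0)$ and $n_l=0$, so that $q_{k+1}^0(\xi_k^-)=0$;
\item $(\nu_k,\nu_{k+1})=(-1,1)$ and $n_l\le1$, so that
$q_{k+1}^+(\xi_k^-)=(-n_l)_2=0$;
\item $(\nu_k,\nu_{k+1})=(0,1)$ and $n_l=0$, so that $q_{k+1}^+=q_k^+$.
\end{itemize}
In each of them $\ga_k^{\nu_k}(q_{k+1}^{\nu_{k+1}})=0$ by \eqref{expand}.
\end{proof}

We can now prove the theorem of Geronimo and Iliev.

\begin{Theorem}\label{main}
The algebras $\cA_x=\R[\Lx_1,\dots,\Lx_p]$ and $\cA_n=\R[\Ln_1,\dots,\Ln_p]$
are commutative. For $j=1,\dots,p$ and $n\in\N_0^p$,
\begin{subequations}
\begin{align}
\Lx_j\Rh_p(n;x;\be;N)&=\mu_j(n)\Rh_p(n;x;\be;N),\label{ma}\\
\Ln_j\Rh_p(n;x;\be;N)&=\kappa_j(x)\Rh_p(n;x;\be;N).\label{mb}
\end{align}
\end{subequations}
These identities hold over $K$, and for all numerical values of $(\be,N)$ at
which their terms are defined. This includes $N\in\N_0$ with $|n|\le N$. For
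$|n|=N$, the terms of \eqref{mb} that contain polynomials of degree $N+1$ have
a removable singularity in $N$ and are read as limits.
\end{Theorem}

\begin{proof}
Theorem \ref{xside} gives \eqref{ma} and the commutativity of $\cA_x$, hence
that of $\cA_n=\bi(\cA_x)$.

Fix $n$ and let $\nt\in\N_0^p$. Take \eqref{ma} for the index $\nt$ and the
parameters $\bt$, and evaluate it at the point $X(n;\bt)$. The coefficients of
$\Lx_j$ become those of $\Ln_j$. By \eqref{shift}, the term $C_\nu E_x^\nu$ of
\eqref{C} contributes
\begin{equation*}
\bi(C_\nu)\,\Rh_p(\nt;X(n+\nu';\bt);\bt;N).
\end{equation*}
By Lemma \ref{bdry} this is zero unless $n+\nu'\in\N_0^p$, and in that case
Proposition \ref{dual} turns it into
$\bi(C_\nu)\Rh_p(n+\nu';X(\nt;\be);\be;N)$. The proposition applies equally
to the unshifted terms, and the eigenvalue is
\begin{equation*}
-\Nt_j(\Nt_j-1+\bt_{j+1}-\bt_0)=\kappa_j(X(\nt;\be)).
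\end{equation*}
So \eqref{mb} holds at all points $x=X(\nt;\be)$. They form the image of
$\N_0^p$ under an invertible affine map of $K^p$, and both sides of \eqref{mb}
are polynomials in $x$. Hence \eqref{mb} holds identically.

All these identities are rational in $(\be,N)$, so they can be specialized.
The only denominators involving $N$ are the values of $G$ in \eqref{Rh}. By
\eqref{shift}, each of them divides $G(|n|)$, except for $G(|n|+1)$ in the
terms of \eqref{mb} with $\nu_1=1$. In those terms $\bi(C_\nu)$ contains the
factor
\begin{equation*}
\bi\bigl(\om_0(q_1^+)\bigr)=(|n|-N)(|n|-N-\be_0)=\frac{G(|n|+1)}{G(|n|)}.
\end{equation*}
Thus the pole at $N=|n|$ cancels in each term separately, which proves the
last assertion.
\end{proof}

\begin{Remark}
The proof is algebraic, so the variables and parameters may be complex. It
therefore covers the multivariable Wilson polynomials, which are obtained from
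$R_p$ by the affine substitution \cite[(5.2)]{GI}.
\end{Remark}

\appendix
\section{Explicit formulas for the coefficients}

The proof did not require a closed form for $\ga_k^0$, but one is easy to
obtain. Put $x_0=0$ and
\begin{equation*}
\theta_k(q)=q(x_k)-\frac{2x_k+\be_k+1}{2}\bigl(q(x_k)-q(x_k-1)\bigr),
\end{equation*}
so that $\theta_0=\om_0$. We have
$\theta_k\bigl((t+y)_2\bigr)=(y+x_k)(y-x_k-\be_k)$. For $k\geq1$ this shows
that $\theta_k$ annihilates $q_k^\pm$, and \eqref{expand} gives
\begin{equation*}
\ga_k^0(q)=\frac{\theta_k(q)}{\theta_k(q_k^0)}
=\frac{-2\,\theta_k(q)}{(2x_k+\be_k+1)(2x_k+\be_k-1)}.
\end{equation*}
With $\la_0=0$, the numerators that occur in \eqref{C} for $\nu\in\{0,1\}^j$
are
\begin{align*}
-\theta_k(q_{k+1}^0)&=\la_k+\la_{k+1}+\tfrac12(\be_k+1)(\be_{k+1}-1),\\
\theta_k(q_{k+1}^+)&=(x_{k+1}+x_k+\be_{k+1})(x_{k+1}-x_k+\be_{k+1}-\be_k),\\
-q_{k+1}^0(x_k)&=(x_{k+1}-x_k)(x_{k+1}+x_k+\be_{k+1}),\\
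q_{k+1}^+(x_k)&=(x_{k+1}+x_k+\be_{k+1})_2,
\end{align*}
and the others follow by applying $I_k$ and $I_{k+1}$. These four expressions
are $B_k^{0,0}$, $B_k^{0,1}$, $B_k^{1,0}$ and $B_k^{1,1}$ of \cite[(3.1)]{GI}.
Each zero among $\nu_1,\dots,\nu_j$ contributes a factor $(-1)(-2)=2$ to
$C_\nu$, and the sign coming from $\nu_{j+1}=0$ cancels the minus sign in
\eqref{C}. Thus \eqref{C} is the formula of \cite[Proposition 3.1]{GI}.

\end{document}
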